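\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{\bf Mott Scattering in a Strong Laser Field\\ to All Orders in $Z\alpha$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The differential cross section for laser-assisted Mott scattering is derived without the Born approximation. The nucleus is an unscreened point charge with $Z\alpha<\sqrt3/2$, and the laser is a periodic plane wave of any intensity. The amplitude for the exchange of $s$ photons is a cycle average of the exact Mott amplitude, multiplied by the Volkov phase and by two explicit Coulomb phases that are logarithmic in the laser frequency $\omega$. We prove that the mean square error of this expression, summed over $s$, tends to zero as $\omega/mc^2\to0$. For circular polarization it gives a closed formula in Bessel functions whose lowest order in $Z\alpha$ is the known first Born cross section. The Coulomb phases displace the interference fringes of the Kroll--Watson formula by an amount that grows like $\ln(1/\omega)$.

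\medskip\noindent PACS number(s): 34.80.Qb, 03.65.Nk, 12.20.Ds
\end{abstract}

\section{Introduction}

Szymanowski et al.\ \cite{1} calculated the differential cross section (DCS) for the Coulomb scattering of a Dirac electron dressed by a circularly polarized wave. Attaourti and Manaut \cite{2} corrected the coefficients of the Bessel functions in that calculation. Their formula, and its extensions to other laser polarizations and to polarized electrons \cite{3}, are exact in the laser field. The amplitude, however, is of first order in $Z\alpha$, which is not a small parameter for a heavy nucleus.

Several approaches go beyond this order. Kroll and Watson \cite{4} expressed the low-frequency amplitude through the exact field-free amplitude of a short-range potential. Relativistic versions were given in \cite{5}, and the Coulomb tail was considered nonrelativistically in \cite{6}. A generalized eikonal wave function \cite{7} and an ultrarelativistic quasiclassical one \cite{8} are also available. We know of no result with a controlled error for large-angle scattering by an unscreened nucleus when both $Z\alpha$ and the quiver velocity are of order one.

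The aim of this paper is to provide such a result. It is exact in $Z\alpha$ and in the intensity, resolves the spins and the photon number, and holds at leading order in $\omega/mc^2$. For the neodymium laser considered in \cite{1} this ratio is about $2\times10^{-6}$. The general statement is Eq.~(\ref{main}), and the DCS that extends the formula of \cite{2} is Eq.~(\ref{dcs}).

Two ideas are borrowed. Integrating the Coulomb potential along a laser-driven trajectory, and matching the result to an exact solution near the nucleus, is familiar from strong-field ionization \cite{9}. Comparing a slowly driven $S$-matrix with a frozen one on packets labelled by their collision time is the approach of \cite{10} to adiabatic scattering. We work with the one-particle Dirac equation, use units $\hbar=c=m=1$, and write $\zeta=Z\alpha$.

Section 2 defines the $S$-matrix, the DCS and the Coulomb phases. Section 3 derives the low-frequency DCS and compares it with the earlier formulas. Section 4 is a short conclusion, and the Appendix proves the wave-packet estimates.

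\section{The $S$-matrix, the cross section and the Coulomb phases.}

The wave travels along $x_3$, and we set $\phi=t-x_3$. The Dirac equation is
\begin{equation}
i\partial_t\Psi=\big[\boldsymbol\alpha\cdot(-i\nabla-a(\omega\phi))+\beta+U\big]\Psi,
\qquad U(x)=-\frac{\zeta}{|x|}. \label{dirac}
\end{equation}
Here $a(\theta)$, the vector potential times the charge, is smooth, transverse and $2\pi$-periodic. Its cycle average $\av{a}$ vanishes. The function $a$ has arbitrary size and is kept fixed as $\omega\to0$. We assume $|\zeta|<\sqrt3/2$, which covers $Z\le118$. The Dirac--Coulomb operator is then self-adjoint on the Sobolev space $H^1$. The laser term is bounded and smooth in $t$, so the evolution is unitary.

We label the Volkov states \cite{11} by the vector $P=(P_\perp,-\lambda)$, where $\lambda>0$ is the conserved light-front momentum. At the laser phase $\theta$ the energy and the kinetic momentum are
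\begin{equation}
\ve(\theta,P)=\frac{1+|P_\perp-a(\theta)|^2+\lambda^2}{2\lambda},\qquad
p(\theta,P)=\big(P_\perp-a(\theta),\,\ve-\lambda\big).
\end{equation}
They satisfy $\ve^2=1+p^2$ and $\nabla_P\ve=p/\lambda$. The quasi-energy and quasi-momentum are $Q=\av{\ve}$ and $q=\av{p}$, and $d^3P/\lambda=d^3q/Q$. Primes will denote final quantities.

The two light-front spinors \cite{12} are the columns of
\begin{equation}
u=\sqrt{\frac{\ve+1}{2\lambda}}\begin{pmatrix}1\\ \boldsymbol\sigma\cdot p/(\ve+1)\end{pmatrix}M(p),\qquad
M(p)=\frac{1+\lambda+\sigma_3\,\boldsymbol\sigma\cdot p_\perp}{\sqrt{2\lambda(\ve+1)}},
\end{equation}
where $M$ is unitary. With $\Lambda=1-\alpha_3$ and $H_0=\boldsymbol\alpha\cdot p+\beta$, direct multiplication gives
\begin{equation}
H_0u=\ve u,\qquad \Lambda u=\text{const},\qquad u^\dagger\Lambda u=1,\qquad u^\dagger u=\ve/\lambda. \label{spin}
\end{equation}
For a two-component profile $c(P)$, the Volkov packet is
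\begin{equation}
\mathcal V[c]=\int\!\frac{d^3P}{(2\pi)^{3/2}}\,e^{iP\cdot x-i\Phi_P(\phi)}u(\omega\phi,P)c(P),\qquad
\Phi_P(\phi)=\int_0^\phi\!\ve(\omega\phi_1,P)\,d\phi_1 .
\end{equation}
It solves Eq.~(\ref{dirac}) for $\zeta=0$. By current conservation its norm at any time equals its flux through a plane $\phi=\text{const}$, which is $\|c\|_{L^2}$.

The Coulomb tail requires Dollard's asymptotic condition \cite{13}. Put $\eta=\zeta\ve/|p|$ and $\bar\eta=\zeta Q/|q|$. We define $\Omega_\pm c$ as the solution of Eq.~(\ref{dirac}) whose $L^2$ distance from
\begin{equation}
\mathcal V\big[e^{\pm i\bar\eta\ln(2q^2|t|/Q)}c\big] \label{dollard}
\end{equation}
tends to zero as $t\to\pm\infty$. The Appendix shows that these isometries exist. The operator $S=\Omega_+^\dagger\Omega_-$ has norm at most one, and by periodicity it commutes with $e^{2\pi iQ/\omega}$. For $P'\ne P$ we write
\begin{equation}
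S(P',P)=\frac{i}{2\pi\sqrt{\lambda\lambda'}}\sum_s\delta(Q'-Q-s\omega)f_s(P',P),\qquad
\frac{d\bar\sigma^{(s)}}{d\Omega'}=\frac{|q'|}{|q|}|f_s|^2. \label{S}
\end{equation}
Here $f_s$ is a $2\times2$ matrix, $|f|^2=\frac12\tr ff^\dagger$, and $\Omega'$ is the direction of $q'$. That $f_s$ exists as a square-integrable function in the regions considered will be part of the proof.

If $a$ is frozen at the value $a(\theta)$, a gauge transformation gives the field-free problem. We use the following known facts about it \cite{13,14}. The wave operators defined by (\ref{dollard}), with $(Q,q)$ replaced by $(\ve,p)$, exist and are complete. Hence the scattering operator $S_\theta$ is unitary. Its partial-wave eigenvalues are
\begin{equation}
e^{2i\delta_\kappa}=\frac{\kappa-i\eta/\ve}{\gamma_\kappa-i\eta}\,
\frac{\Gamma(\gamma_\kappa+1-i\eta)}{\Gamma(\gamma_\kappa+1+i\eta)}\,e^{i\pi(l-\gamma_\kappa)},
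\qquad\gamma_\kappa=\sqrt{\kappa^2-\zeta^2}.
\end{equation}
The corresponding amplitude $f_{\rm Mott}(p',p)$ is smooth for $|p'|=|p|>0$, $p'\ne p$. In our variables, for $P'\neq P$,
\begin{equation}
S_\theta(P',P)=\frac{i\,\delta(\ve'-\ve)}{2\pi\sqrt{\lambda\lambda'}}\,f_M,\qquad
f_M=M(p')^\dagger f_{\rm Mott}(p',p)M(p). \label{frozen}
\end{equation}

We turn to the Coulomb phases. A Volkov trajectory that passes through the nucleus at the phase $\theta$ is, after an interval $\tau$ of $\phi$, at the point
\begin{equation}
X(\tau)=\frac{\Pi(\omega\tau)}{\omega\lambda},\qquad \Pi(\vt)=\int_0^\vt p(\theta+\vt_1,P)\,d\vt_1.
\end{equation}
Call $(\theta,P)$ \emph{non-returning} if $\inf_{\vt\ne0}|\Pi(\vt)/\vt|>0$. This is an open condition. For given $\theta$ and $\vt$, the equation $\Pi(\vt)/\vt=0$ fixes first $P_\perp$ and then $\lambda$. The returning momenta therefore form a curve, whose closure adds only the point $q=0$, and they have measure zero. For a non-returning pair we define
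\begin{align}
\chi_\pm(\theta,P)={}&\eta\ln\frac{2p^2}{\omega\lambda}-\bar\eta\ln\frac{2q^2}{\omega\lambda}\nonumber\\
&+\lim_{\substack{\vt_0\to0\\ \vt_1\to\infty}}\left[\zeta\int_{\vt_0}^{\vt_1}\frac{\ve(\theta\pm\vt,P)}{|\Pi(\pm\vt)|}\,d\vt+\eta\ln\vt_0-\bar\eta\ln\vt_1\right], \label{chi}
\end{align}
with $p$ and $\eta$ taken at $\theta$.

Near $\vt=0$, $\zeta$ times the integrand is $\eta/\vt$ plus a smooth function. At infinity it is $\zeta\ve/(|q|\vt)+O(\vt^{-2})$, and the oscillating part converges after an integration by parts. Both expansions may be differentiated in $\theta$ and $P$. Thus $\chi_\pm$ is smooth, and all its derivatives are $O(|\ln\omega|)$ on compact sets of non-returning pairs.

Call $P$ \emph{admissible} if there is a unit vector $n$ with $n\cdot p(\theta,P)>0$ for all $\theta$. The electron then advances steadily in some direction, and $(\theta,P)$ is non-returning for every $\theta$. It suffices, for instance, that $|P_\perp|>\max|a|$. For circular polarization the curve $p(\theta)$ lies in the plane $\lambda p_3-P_\perp\cdot p_\perp=\lambda q_3-P_\perp^2$. In that case every momentum off the surface $\lambda q_3=P_\perp^2$ is admissible.

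From now on $c$ is a smooth real function whose support is compact and admissible, and $F$ is a compact set of final momenta disjoint from this support. We measure amplitudes by the weighted cross section
\begin{equation}
\cN[f]=\int d^3P\,c(P)^2\,\frac{|q|}{\lambda}\sum_s\int_{P'\in F}d\Omega'\,\frac{|q'|}{|q|}\,|f_s(P',P)|^2 .
\end{equation}
The amplitude that we shall establish is, for $Q'=Q+s\omega$,
\begin{equation}
\tilde f_s=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,
\exp\Big\{\frac i\omega\int_0^\theta(\ve'-\ve)\,d\theta_1+i\chi_+(\theta,P')+i\chi_-(\theta,P)\Big\}\,\cF(\theta,P',P). \label{ft}
\end{equation}
Here $\cF$ is any smooth function, periodic in $\theta$ and independent of $\omega$, that equals $f_M(p',p)$ when $\ve'=\ve$. Such functions exist because on that shell $p\neq0$ and $p'-p=P'-P\ne0$. We denote by $\tilde S$ the operator obtained from $\tilde f_s$ through Eq.~(\ref{S}).

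\section{Low-frequency calculation.}

We have to show that $\cN[f-\tilde f]\to0$. We first compare $S$ and $\tilde S$ on a packet with a given collision phase and impact parameter. We then recover $\cN$ by integrating over such packets.

\subsection{A single collision.}

Fix a phase $\theta_0$ and introduce the unitary multiplication operators
\begin{equation}
D_\pm=\exp\{i\Phi_P(\theta_0/\omega)\pm i\chi_\pm(\theta_0,P)\}.
\end{equation}
Let $g$ be a smooth profile with compact support among the momenta that are non-returning at $\theta_0$. Measure time from $\theta_0/\omega$ and put $\Psi^\pm_\omega=\Omega_\pm D_\pm g$. Let $\Psi_0^\pm$ be the scattering solutions of the frozen problem with profile $g$. The Appendix constructs explicit functions $\psi^\pm_\omega$, $0\le\omega\le1$, such that for $T\geq1$
\begin{equation}
\|\Psi^\pm_\omega(\pm T)-\psi^\pm_\omega(\pm T)\|\le CT^{-1/2},\qquad
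\lim_{\omega\to0}\psi^\pm_\omega(\pm T)=\psi^\pm_0(\pm T), \label{E1}
\end{equation}
with $C$ independent of $\omega$ and $T$.

On $|t|\le T$ the potential $a(\theta_0+\omega(t-x_3))$ converges boundedly and pointwise to $a(\theta_0)$. By Duhamel's formula the propagator converges strongly to the frozen one. Letting first $\omega\to0$ and then $T\to\infty$ gives $\Psi^\pm_\omega(0)\to\Psi^\pm_0(0)$.

The profiles $g$ are dense, so $D_+^\dagger SD_-$ converges weakly to $S_{\theta_0}$. Contractions that converge weakly to a unitary operator converge strongly. Hence
\begin{equation}
D_+^\dagger SD_-\,g\longrightarrow S_{\theta_0}g\qquad\text{for every } g\in L^2. \label{strong}
\end{equation}

Now let $c$ be supported in a ball of small radius $r_0$ about an admissible $P_*$, the closed ball being disjoint from $F$. One direction $n$ then serves for the whole ball. For $b\perp n$ and an orthonormal spin basis $v_1,v_2$, put $g_{b,j}=e^{-iP\cdot b}c(P)v_j$. Let $1_F$ be the projection onto final momenta in $F$. The Appendix also proves
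\begin{equation}
\|1_FSD_-\,g_{b,j}\|\le C(1+|b|)^{-3/2}, \label{E2}
\end{equation}
uniformly in $\omega$ and $\theta_0$.

The operator $\tilde S$ has the same two properties. By Poisson summation over $s$,
\begin{multline}
(D_+^\dagger\tilde SD_-g_{b,j})(P')=\frac{i}{4\pi^2}\int_{-\infty}^{\infty}\! d\tau\,
e^{i\int_0^\tau\ve'\,d\tau_1+i[\chi_+(\theta,P')-\chi_+(\theta_0,P')]}\\
\times\int\frac{d^3P}{\sqrt{\lambda\lambda'}}\,
e^{-iP\cdot b-i\int_0^\tau\ve\,d\tau_1+i[\chi_-(\theta,P)-\chi_-(\theta_0,P)]}\,\cF\,c\,v_j, \label{St}
\end{multline}
where $\theta=\theta_0+\omega\tau$. The $P$-gradient of the inner phase is $-b-X(\tau)+O(\omega|\tau\ln\omega|)$, and its higher derivatives are $O(|\tau|)$. Since $|n\cdot X|\ge|\tau|/C$, $|X|\le C|\tau|$ and $b\perp n$, we have
\begin{equation}
|b+X(\tau)|\ge(|b|+|\tau|)/C. \label{far}
\end{equation}
Repeated integration by parts bounds the inner integral by $C_N(1+|b|+|\tau|)^{-N}$, uniformly for small $\omega$. This gives (\ref{E2}) for $\tilde S$.

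At fixed $\tau$, and for almost every $P'$, both square brackets in (\ref{St}) are $O(\omega|\ln\omega|)$. By dominated convergence the $\tau$ integral produces $2\pi\delta(\ve'-\ve)$ in the limit. Comparison with (\ref{frozen}) gives
\begin{equation}
1_FD_+^\dagger\tilde SD_-\,g_{b,j}\longrightarrow 1_FS_{\theta_0}g_{b,j}. \label{strongt}
\end{equation}

\subsection{Integration over the packets.}

Put $\nu(\theta,P)=n\cdot p/\lambda>0$, $\bar\nu=\av{\nu}$ and $\nu_*(\theta)=\nu(\theta,P_*)$. Let $B$ be a bounded operator from profiles on the ball to profiles on $F$ that commutes with $e^{2\pi iQ/\omega}$. Let $f^B$ be its amplitude in the sense of Eq.~(\ref{S}). We claim that
\begin{equation}
\frac12\sum_j\av{\nu_*(\theta_0)\int d^2b\,\|BD_-g_{b,j}\|^2}_{\theta_0}
=\big[1+O(r_0+\omega|\ln\omega|)\big]\,\cN[f^B]. \label{frame}
\end{equation}
In particular, $f^B$ is a square-integrable function whenever the left side is finite.

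To prove this, use as coordinates $Q$ and the component $P_b$ of $P$ perpendicular to $n$. Then $d^3P=dQ\,d^2P_b/\bar\nu$. The operator $B$ decomposes into operators $B(E)$ at fixed $E=Q \bmod\omega$. A state at fixed $E$ is a sequence $h_m(P_b)$, with $Q_m=E+m\omega$ and squared norm $\sum_m\int|h_m|^2d^2P_b/\bar\nu$.

Let $A_m(\theta_0)$ be the phase of $D_-$ at $(Q_m,P_b)$. For $m\ne m'$ we have $A_m-A_{m'}=(m-m')G(\theta_0)$, where $G$ is the mean of $\omega\,\partial_Q(\Phi_P-\chi_-)$ over the segment from $Q_{m'}$ to $Q_m$. Since $\partial_Q\ve=\nu/\bar\nu$,
\[
G(\theta_0+2\pi)=G(\theta_0)+2\pi,\qquad \frac{dG}{d\theta_0}=\frac{\nu_*}{\av{\nu_*}}+O(r_0+\omega|\ln\omega|),
\]
and the error bound holds together with two derivatives in $\theta_0$. Take $G$ as the integration variable and integrate by parts twice. This gives
\begin{equation}
\av{\nu_*\,e^{i(A_m-A_{m'})}}_{\theta_0}=\frac{O(r_0+\omega|\ln\omega|)}{(m-m')^2}\qquad(m\neq m').
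\end{equation}
The diagonal elements equal $\av{\nu_*}$. By the Schur test this matrix is $\av{\nu_*}$ times the identity, up to an operator of norm $O(r_0+\omega|\ln\omega|)$. Together with Plancherel's theorem in $b$, this yields for every $h$
\[
\sum_j\av{\nu_*\int d^2b\,\big|(h,D_-g_{b,j})_E\big|^2}_{\theta_0}=4\pi^2\big[1+O(r_0+\omega|\ln\omega|)\big]\|ch\|_E^2 .
\]
Now take $h=B(E)^\dagger e_k$, sum over an orthonormal basis $e_k$ of final states, and integrate over $E$. On the right appears the Hilbert--Schmidt norm $4\pi^2\int dE\,\|B(E)c\|_{\rm HS}^2$. It equals $2\cN[f^B]$, because $d^3P'/\lambda'=|q'|\,dQ'd\Omega'$. This proves (\ref{frame}).

We apply (\ref{frame}) to $B=1_F(S-\tilde S)$. By (\ref{strong}) and (\ref{strongt}) the integrand tends to zero for each $\theta_0$ and $b$. By (\ref{E2}) it is at most $C(1+|b|)^{-3}$, which is integrable over the plane. Hence $\cN[f-\tilde f]\to0$.

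We also apply (\ref{frame}) to $B=1_FS$. The same argument replaces $SD_-$ by $S_{\theta_0}$ in the limit, and Plancherel's theorem applied to (\ref{frozen}) gives
\[
\frac12\sum_j\int d^2b\,\|1_FS_\theta g_{b,j}\|^2=\int d^3P\,c^2\,\frac{|p|}{\lambda\nu}\int_{P'\in F}d\Omega_{p'}\,|f_M|^2 .
\]
Here $\nu_*/\nu=1+O(r_0)$. For a general $c$, write $c^2=\sum_kc_k^2$ with each $c_k$ supported in a ball of radius $r_0$, and let $r_0\to0$ after $\omega\to0$. We have obtained the following result.

\medskip\noindent{\bf Theorem.} \emph{Let $|\zeta|<\sqrt3/2$, and let $a$, $c$ and $F$ be as in Section 2. Then the exact amplitudes of Eq.~(\ref{dirac}) satisfy}
\begin{align}
&\lim_{\omega\to0}\cN[f-\tilde f]=0, \label{main}\\
&\lim_{\omega\to0}\cN[f]=\int d^3P\,c^2\,\frac1\lambda\av{|p|\int_{P'\in F}d\Omega_{p'}\,|f_{\rm Mott}(p',p)|^2}. \label{sum}
\end{align}

Eq.~(\ref{sum}) is a sum rule. The DCS summed over photon numbers tends to the cycle average of the exact Mott DCS, with weight $|p(\theta)|/|q|$. The limit is positive when $F$ contains an open set of classically accessible momenta, so (\ref{main}) is a statement about the relative error.

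By the Cauchy--Schwarz inequality, the \emph{absolute} difference between the exact DCS and the DCS computed from $\tilde f_s$ also tends to zero after summation and integration. This holds for any initial and final spins. The theorem therefore describes the individual channels and their interference fringes, and not only their envelope.

\subsection{Circular polarization.}

Let $a=\xi(\cos\theta,\sin\theta)$ with $\xi>0$. The Bessel argument $z$ and the angle $\phi_0$ of \cite{2} are given by
\begin{equation}
z(\cos\phi_0,\sin\phi_0)=\frac\xi\omega\Big(\frac{P'_\perp}{\lambda'}-\frac{P_\perp}{\lambda}\Big),\qquad
\ve'-\ve=\omega\big[s-z\cos(\theta-\phi_0)\big].
\end{equation}
Assume that $F$ is admissible and that $z\ne0$ on $F\times\operatorname{supp}c$, so that $1/z=O(\omega)$. For $|s|<z$ the collision is on shell at the two phases
\begin{equation}
\theta_{1,2}=\phi_0\pm\vt_s,\qquad\cos\vt_s=s/z .
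\end{equation}
Put $\vt=\theta-\phi_0$ and $g(\vt)=e^{i(\chi_++\chi_-)}\cF$. Up to an overall phase, $\tilde f_s=\av{e^{i(s\vt-z\sin\vt)}g}$. With $g_{1,2}=g(\pm\vt_s)$, write
\begin{equation}
g(\vt)=\frac{g_1+g_2}2+\frac{g_1-g_2}{2\sin\vt_s}\sin\vt+(\cos\vt-\cos\vt_s)\,k(\vt). \label{interp}
\end{equation}

We have $\|k\|_{C^1}\le C\|g\|_{C^N}=O(|\ln\omega|^N)$ for some fixed $N$, uniformly in $\vt_s$. To see this, expand $g$ in a Fourier series and use $\cos m\vt=T_m(\cos\vt)$ and $\sin m\vt=\sin\vt\,U_{m-1}(\cos\vt)$. The divided differences of these Chebyshev polynomials, and their derivatives, grow only polynomially in $m$.

The factor multiplying $k$ is $-1/z$ times the derivative of the phase. One integration by parts shows that this term contributes $O(\omega|\ln\omega|^N)$. Only $O(1/\omega)$ channels meet $F$, so its contribution to $\cN$ tends to zero. The first two terms give, up to the overall phase and in the sense of (\ref{main}),
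\begin{equation}
f_s\simeq\frac{g_1+g_2}2\,J_s(z)+i\,\frac{g_1-g_2}{2\sin\vt_s}\,J_s'(z). \label{amp}
\end{equation}
Only on-shell Mott amplitudes remain. Let $f_{M,1}$ and $f_{M,2}$ be their values at $\theta_1$ and $\theta_2$. Let $\sigma_k=|f_{M,k}|^2$ be the two field-free Mott cross sections, and put
\begin{equation}
I=\tfrac12e^{i\Delta}\tr\big(f_{M,1}f_{M,2}^\dagger\big),\qquad
\Delta=\big[\chi_+(\theta,P')+\chi_-(\theta,P)\big]_{\theta=\theta_2}^{\theta=\theta_1}.
\end{equation}
The unpolarized DCS to all orders in $Z\alpha$ is then
\begin{equation}
\boxed{\;\frac{d\bar\sigma^{(s)}}{d\Omega'}\simeq\frac{|q'|}{|q|}\Big\{\mathcal A\,J_s^2+\mathcal B\,J_s'^{\,2}+\mathcal C\,J_sJ_s'\Big\}\;} \label{dcs}
\end{equation}
with
\begin{equation}
\mathcal A=\frac{\sigma_1+\sigma_2+2\operatorname{Re}I}4,\qquad
\mathcal B=\frac{\sigma_1+\sigma_2-2\operatorname{Re}I}{4(1-s^2/z^2)},\qquad
\mathcal C=-\frac{\operatorname{Im}I}{\sqrt{1-s^2/z^2}} .
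\end{equation}

The pairs of momenta left out here carry no cross section in the limit. Indeed, (\ref{sum}) holds for all $c$ and $F$, so the cross section converges weakly, as a measure on pairs $P'\neq P$, to the measure on its right side. That measure is supported in $|Q'-Q|\le\omega z$. It gives no weight to the boundary, nor to $z=0$, since for fixed $\theta$ and $P$ these conditions confine $p'$ to a curve on its sphere. It also gives no weight to the surface of inadmissible $P'$, because $\ve$ has no critical point on the support of $c$.

\subsection{Comparison with the earlier formulas.}

At first order in $\zeta$ the Coulomb phases drop out, and $f_M$ is the on-shell value of
\begin{equation}
\cF_{\rm Born}=\frac{2\zeta\sqrt{\lambda\lambda'}\,u'^\dagger u}{|P'-P|^2},\qquad |P'-P|=|q'-q-s\omega\hat e_3|.
\end{equation}
With this $\cF$, Eq.~(\ref{ft}) is the first Born amplitude for every $\omega$. For circular polarization $u'^\dagger u$ is a trigonometric polynomial of degree one in $\theta$. The function $k$ in (\ref{interp}) is then constant, and its contribution vanishes identically. For $|s|<z$, the term of order $Z^2$ in (\ref{dcs}) is therefore \emph{exactly} the first Born DCS whose traces are evaluated in \cite{2}. At the other extreme, for $a=0$ one has $\chi_\pm=0$, and (\ref{ft}) is the exact Mott amplitude.

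A formula of Kroll--Watson type is obtained by omitting $\chi_\pm$, that is, by setting $\Delta=0$. This is not correct for a Coulomb potential. The terms in $\bar\eta$ cancel in $\Delta$, and $\eta'=\eta$ on shell. Eq.~(\ref{chi}) therefore gives
\begin{equation}
\Delta=2Z\alpha\Big(\frac1{v(\theta_1)}-\frac1{v(\theta_2)}\Big)\ln\frac1\omega+\Delta_0 , \label{shift}
\end{equation}
where $v=|p|/\ve$ and $\Delta_0$ is independent of $\omega$ at fixed $P$ and $P'$.

The difference $\ve(\theta_1)-\ve(\theta_2)$ is proportional to $\sin\vt_s\,(P_\perp\times P'_\perp)$. Unless the two transverse momenta are collinear, the displacement of the fringes thus grows without bound as $\omega\to0$. For example, with $Z=79$, $\omega=2.3\times10^{-6}$ and speeds $0.8$ and $0.9$, the logarithmic term is about two radians.

\section{Conclusion.}

We have extended the laser-assisted Mott cross section from the first Born approximation to all orders in $Z\alpha$, for every known nuclear charge and any intensity. The amplitude (\ref{ft}) holds for any periodic waveform and admissible incoming momenta. For circular polarization it reduces to (\ref{dcs}), and almost every incoming momentum is admissible. The long range of the potential leaves the summed cross section equal to a cycle average of Mott cross sections, but it shifts the fringes of the individual channels according to (\ref{shift}).

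The result is asymptotic in $\omega/mc^2$. Convergence is proved in the mean over a fixed, arbitrarily narrow distribution of incoming momenta and away from the forward direction. We have not proved a rate of convergence or a pointwise bound. Radiative corrections, recoil and the size of the nucleus are not included.

\section*{Appendix}

We prove the existence of $\Omega_\pm$ and the estimates (\ref{E1}) and (\ref{E2}). Time is measured from $\theta_0/\omega$, so that $\tau=t-x_3$ and the laser phase is $\theta_0+\omega\tau$. Put
\[
Y=b+X(\tau),\qquad r=1+|b|+|\tau|,\qquad \Theta=P\cdot b+\int_0^\tau\ve\,d\tau_1,
\]
so that $\nabla_P\Theta=Y$. For a four-component amplitude $y(\tau,P)$, define
\[
\psi[y]=(2\pi)^{-3/2}\int d^3P\,e^{iP\cdot x-i\Theta}y .
\]
All amplitudes are supported in a fixed compact set of momenta. We treat two cases.
\begin{enumerate}
\item[(i)] $b=0$, $\pm\tau\ge1$, and the support is that of the profile $g$ in (\ref{E1}).
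\item[(ii)] $|b|\ge1$, $b\perp n$, $\tau$ is arbitrary, and the support is that of $c$ in (\ref{E2}). For $|b|<1$ the bound (\ref{E2}) is trivial.
\end{enumerate}
In both cases $|Y|\ge r/C$, by the non-returning condition or by (\ref{far}), and $|\partial_P^kY|\le C_kr$. We write $y=\tO(f)$ if every $P$-derivative of $y$ is bounded by $f$ times a constant and a power of $\ln(1+r)$. Constants are independent of $\tau$, $b$ and $\omega\in[0,1]$, and in case (ii) of $\theta_0$.

\subsection*{Multiplication by the potential.}

Define the first-order operator
\[
Ly=i\nabla U(Y)\cdot\nabla_Py+\tfrac i2\,\partial_j\partial_kU(Y)\,\frac{\partial Y_k}{\partial P_j}\,y ,
\]
whose coefficients are $\tO(r^{-2})$. At fixed $\tau$, and for some fixed $N$,
\begin{equation}
\big\|(r+|x|)\big(U\psi[y]-\psi[U(Y)y+Ly]\big)\big\|_{L^2(d^3x)}\le Cr^{-2}\|y\|_{C^N}. \label{mult}
\end{equation}

To see this, take $C_1$ large. Outside the shell $r/C_1\le|x|\le C_1r$ the phase has gradient at least $(r+|x|)/C$, so both packets decay faster than any power of $r+|x|$. Since $U$ is locally square integrable, this region satisfies (\ref{mult}).

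Inside the shell $U(x)=r^{-1}W(x/r)$, with a fixed $W\in C_c^\infty$. Write $W(x)=\int\widehat W(k)e^{ik\cdot x}d^3k$, and extend $\Theta$ smoothly off the support with the same derivative bounds. Then $W(x/r)\psi[y]=\psi[\tilde y]$, where
\[
\tilde y(P)=\int d^3k\,\widehat W(k)\,e^{i[\Theta(P)-\Theta(P-k/r)]}\,y(P-k/r).
\]
The phase in brackets is $k\cdot Y/r-k_jk_k\,\partial_jY_k/(2r^2)+O(|k|^3/r^2)$. Taylor expansion of the exponential and of $y$ gives
\[
r^{-1}\tilde y=U(Y)y+Ly+O(r^{-3}\|y\|_{C^2})\qquad\text{in }L^2(d^3P).
\]
Plancherel's theorem completes the proof of (\ref{mult}).

\subsection*{The approximate solutions.}

Let $\mathcal D$ be $i\partial_t$ minus the Hamiltonian in (\ref{dirac}). In the coordinates $(\tau,x)$, and up to the error (\ref{mult}),
\[
\mathcal D\psi[y]=\psi\big[i\Lambda\partial_\tau y+(\ve-H_0)y-U(Y)y-Ly\big].
\]
We take $y=ud+w$, where $d$ has two components and $\Lambda w=0$. By (\ref{spin}), $\Lambda\partial_\tau y=\Lambda u\,\partial_\tau d$, so neither $u$ nor $w$ is differentiated in $\tau$. This is what makes the estimates uniform in $\omega$.

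For a given source $\rho$, consider the equation
\begin{equation}
i\Lambda u\,\partial_\tau d+(\ve-H_0)w-U(Y)ud=\rho. \label{transport}
\end{equation}
Multiplication by $u^\dagger$ gives
\begin{equation}
\partial_\tau d=\frac{i\zeta\ve}{\lambda|Y|}\,d-iu^\dagger\rho. \label{ode}
\end{equation}
The matrix $\ve-H_0$ maps $\ker\Lambda$ bijectively onto the orthogonal complement of the columns of $u$. It is injective there because $u^\dagger\Lambda u=1$, and both spaces have dimension two. Once (\ref{ode}) holds, (\ref{transport}) therefore determines $w$ algebraically. If $d=\tO(f_1)$ and $\rho=\tO(f_2)$, then $w=\tO(f_1/r+f_2)$.

For $\tau>0$, define
\[
\mu_\pm(\tau)=\lim_{\tau_0\to0}\Big[\zeta\int_{\tau_0}^{\tau}\frac{\ve(\theta_0\pm\omega\tau_1,P)}{\lambda|X(\pm\tau_1)|}\,d\tau_1+\eta\ln\frac{2p^2\tau_0}\lambda\Big].
\]
For $\tau\ge1$ this is $\tO(1)$. At $\omega=0$ it equals $\eta\ln(2p^2\tau/\lambda)$. For $\omega>0$, the substitution $\vt=\omega\tau_1$ gives
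\begin{equation}
\mu_\pm(\tau)-\bar\eta\ln(2q^2\tau/\lambda)\longrightarrow\chi_\pm(\theta_0,P)\qquad(\tau\to\infty). \label{match}
\end{equation}

\emph{Case (i).} Solve (\ref{transport}) with $\rho=0$ and $d_0=e^{\pm i\mu_\pm(|\tau|)}g$. Then $y_0=ud_0+w_0$ has $w_0=\tO(r^{-1})$, and the uncancelled terms are $U(Y)w_0+Ly_0=\tO(r^{-2})$. Multiply $y_0$ by a smooth function of $\tau$ equal to $0$ for $\pm\tau\le1$ and to $1$ for $\pm\tau\ge2$. Call the resulting packet $\psi^\pm_\omega$.

The residual $R=\mathcal D\psi^\pm_\omega$ satisfies $\|(r+|x|)R\|_{L^2(\mathbb R^4)}\le C$. The change of variables from $(\tau,x)$ to $(t,x)$ has unit Jacobian, and $|b|+|t|\le r+|x|$. The Cauchy--Schwarz inequality in $t$ gives
\begin{equation}
\int_{|t|\ge T}\|R(t)\|\,dt\le CT^{-1/2}. \label{R1}
\end{equation}

\emph{Case (ii).} Take $d_0=e^{i\mu_b}cv_j$, with
\[
\mu_b=-\mu_-(|b|)+\zeta\int_{-\infty}^{-|b|}\frac\ve\lambda\Big(\frac1{|Y|}-\frac1{|X|}\Big)d\tau_1+\zeta\int_{-|b|}^\tau\frac{\ve\,d\tau_1}{\lambda|Y|}.
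\]
The first integrand is $O(|b|/\tau_1^2)$, together with its $P$-derivatives. Hence $\mu_b=\tO(1)$, and $\mu_b(\tau)+\mu_-(|\tau|)\to0$ as $\tau\to-\infty$. Construct $y_0$ as before.

Now solve (\ref{transport}) a second time, with $\rho=U(Y)w_0+Ly_0=\tO(r^{-2})$ and
\[
d_1=-ie^{i\mu_b}\int_{-\infty}^\tau e^{-i\mu_b}u^\dagger\rho\,d\tau_1=\tO(|b|^{-1}).
\]
Then $w_1=\tO(|b|^{-1}r^{-1})$. With $y_1=ud_1+w_1$, the uncancelled terms for $y_0+y_1$ are $U(Y)w_1+Ly_1=\tO(|b|^{-1}r^{-2})$. The error (\ref{mult}) is no larger. Thus $R=\mathcal D\psi[y_0+y_1]$ satisfies $\|(r+|x|)R\|_{L^2(\mathbb R^4)}\le C|b|^{-3/2}\ln^N(2+|b|)$. The Cauchy--Schwarz inequality with the weight $|b|+|t|$ gives
\begin{equation}
\int_{-\infty}^\infty\|R(t)\|\,dt\le C|b|^{-2}\ln^N(2+|b|)\le C|b|^{-3/2}. \label{R2}
\end{equation}

\subsection*{The asymptotic states.}

Fix $\omega$ and $b$. In each construction $e^{\mp i\bar\eta\ln(2q^2|\tau|/\lambda)}d$ has a uniform limit $d_\pm$ as $\tau\to\pm\infty$, where $d=d_0$ in case (i) and $d=d_0+d_1$ in case (ii). The limit is smooth and supported in the original set of momenta. We claim that the packet approaches, in $L^2$, the state (\ref{dollard}) with profile $e^{i\Phi_P(\theta_0/\omega)-iP\cdot b}d_\pm$.

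On a slice of large $|t|$, integration by parts shows that both packets are negligible outside a region of volume $O(|t|^3)$ in which $\tau/t$ lies between positive constants. In that region we apply the stationary phase method to $P\cdot x-Q(P)\tau$. The function $Q$ has a positive definite Hessian, and the periodic part of $\Theta$ can be put into the amplitude. At the critical point $x=\tau q/\lambda$, so $t=\tau Q/\lambda$ and the two logarithmic phases agree. The packets therefore differ by $o(|t|^{-3/2})$ uniformly, which proves the claim. At $\omega=0$ the same argument applies with $(\ve,p)$ in place of $(Q,q)$.

In case (i), Eq.~(\ref{match}) identifies the asymptotic profile as $D_\pm g$. By (\ref{R1}) and Duhamel's formula, $\Omega_\pm$ exists on these profiles. They are dense, so it extends to an isometry. The same argument gives the first half of (\ref{E1}).

For the second half, note that $\psi^\pm_\omega\to\psi^\pm_0$ pointwise. The trajectory is slower than light, so $|Y|\le|\tau+Y_3|\le|t|+|x-Y|$, and hence $|x-Y|\ge(|x|-|t|)/2$. At fixed $t$ the packets therefore decay rapidly in $x$, uniformly in $\omega$. Dominated convergence gives convergence in $L^2$.

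In case (ii) the incoming profile is $D_-g_{b,j}$. The outgoing profile, say $g_{\rm out}$, is supported in $\operatorname{supp}c$, so $1_Fg_{\rm out}=0$. Using $\Omega_+^\dagger\Omega_+=1$ and Duhamel's formula,
\[
\|1_FSD_-g_{b,j}\|=\big\|1_F\Omega_+^\dagger\big(\Omega_-D_-g_{b,j}-\Omega_+g_{\rm out}\big)\big\|\le\int_{-\infty}^{\infty}\|R(t)\|\,dt .
\]
Together with (\ref{R2}), this proves (\ref{E2}).

\begin{thebibliography}{99}
\bibitem{1} C. Szymanowski, V. V\'eniard, R. Ta\"{\i}eb, A. Maquet and C. H. Keitel, Phys. Rev. A {\bf 56}, 3846 (1997).
\bibitem{2} Y. Attaourti and B. Manaut, \emph{Comment on Mott scattering in strong laser field}, preprint LPHEA 02-01 (2002); Phys. Rev. A {\bf 68}, 067401 (2003). See also B. Manaut, Y. Attaourti, S. Taj and S. Elhandi, arXiv:physics/0402129.
\bibitem{3} S.-M. Li, J. Berakdar, J. Chen and Z.-F. Zhou, Phys. Rev. A {\bf 67}, 063409 (2003); Y. Attaourti, B. Manaut and S. Taj, Phys. Rev. A {\bf 70}, 023404 (2004); B. Manaut, S. Taj and Y. Attaourti, Phys. Rev. A {\bf 71}, 043401 (2005).
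\bibitem{4} N. M. Kroll and K. M. Watson, Phys. Rev. A {\bf 8}, 804 (1973). For elliptic polarization see A. V. Flegel et al., arXiv:1211.3657.
\bibitem{5} J. Z. Kami\'nski, J. Phys. A {\bf 18}, 3365 (1985); L. Rosenberg and F. Zhou, J. Phys. A {\bf 24}, 631 (1991).
\bibitem{6} L. Rosenberg, Phys. Rev. A {\bf 20}, 457 (1979); J. Banerji and M. H. Mittleman, Phys. Rev. A {\bf 26}, 3706 (1982).
\bibitem{7} H. K. Avetissian et al., Phys. Rev. A {\bf 59}, 549 (1999).
\bibitem{8} A. Di Piazza and A. I. Milstein, Phys. Rev. A {\bf 89}, 062114 (2014).
\bibitem{9} A. M. Perelomov and V. S. Popov, Sov. Phys. JETP {\bf 25}, 336 (1967); L. Torlina and O. Smirnova, Phys. Rev. A {\bf 86}, 043408 (2012); M. Klaiber, E. Yakaboylu and K. Z. Hatsagortsyan, arXiv:1301.5764.
\bibitem{10} J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, J. Math. Phys. {\bf 43}, 3415 (2002).
\bibitem{11} D. M. Volkov, Z. Phys. {\bf 94}, 250 (1935).
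\bibitem{12} J. B. Kogut and D. E. Soper, Phys. Rev. D {\bf 1}, 2901 (1970); H. J. Melosh, Phys. Rev. D {\bf 9}, 1095 (1974).
\bibitem{13} J. D. Dollard, J. Math. Phys. {\bf 5}, 729 (1964); J. Dollard and G. Velo, Nuovo Cimento A {\bf 45}, 801 (1966); B. Thaller and V. Enss, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 45}, 147 (1986).
\bibitem{14} N. F. Mott, Proc. R. Soc. A {\bf 124}, 425 (1929); D. R. Yennie, D. G. Ravenhall and R. N. Wilson, Phys. Rev. {\bf 95}, 500 (1954); V. B. Berestetskii, E. M. Lifshitz and L. P. Pitaevskii, \emph{Quantum Electrodynamics}, 2nd ed. (Pergamon, 1982), \S\S 36--37.
\end{thebibliography}

\end{document}
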